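\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{slashed}

\title{\bf Optical activity of a neutrino sea at two loops, below and above the pair threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leading parity-odd forward amplitude for a real photon and a massless neutrino is of order $\alpha G_F^2$, and has been known only at low energy. We obtain it in closed form, exactly in the electron mass. In the low-energy limit we find the coefficient $20/27$ in place of the published $13/27$, and a sign opposite to that of the one-loop term. We apply the result to a sea of massive neutrinos.
\end{abstract}

\vspace{5mm}

A sea with unequal numbers of neutrinos and antineutrinos has a handedness, and should rotate the plane of polarization of light. The size of this rotation has been revised several times. Royer \cite{Royer} obtained an effect of first order in $G_F$, but for real photons and a local $V-A$ interaction it is excluded by Gell-Mann's theorem \cite{GM}. It survives for photons off the mass shell \cite{MNP}, and has been studied in plasmas and dielectrics \cite{media}. For real photons Karl and Novikov \cite{KN1} found a one-loop amplitude of third order in the photon momentum. Its constant term was revised by Abbasabadi and Repko \cite{AR}, who confirmed their value with a dispersion relation. Karl and Novikov later observed \cite{KN2} that a two-loop diagram is larger by five orders of magnitude, because its scale is set by $m_e$ and not by $m_W$. They quoted its low-energy limit without the details of the calculation. To our knowledge this is the only evaluation of the leading effect.

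Here we calculate the two-loop amplitude for every flavour, for every pair of charged leptons in the loop, and at every energy well below $m_W$. We take in turn three contributions for real photons: the dipole moments, the $W$ loop, and the lepton pair. The first two are needed for comparison. The third is the main result, eqs.~(\ref{main})--(\ref{high}) and (\ref{moments}).\\

Let $T_\lambda$ be the forward amplitude for a photon of momentum $k$, frequency $\omega$ and helicity $\lambda=\pm1$ on a neutrino of momentum $p$ and energy $E$. We write $s=2pk$ and $\Delta=T_--T_+$. To first order in the occupation numbers $f$, the rotation per unit length is
\begin{equation}
\frac{\phi}{l}=\frac{\omega}{2}\,{\rm Re}\,(n_--n_+)
=\frac{1}{4\omega}\sum\int\frac{d^3p}{(2\pi)^3\,2E}\,f(p)\,{\rm Re}\,\Delta ,
\label{rot}
\end{equation}
where the sum is over species and spins. For a neutrino of mass $m_i$ and spin vector $S$ we define
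\begin{equation}
a_\mp=\tfrac12\,\bar u\slashed{k}(1\mp\gamma_5)u=(p\mp m_iS)k .
\end{equation}
A massless left-handed neutrino has $a_-=s$ and $a_+=0$. The photon polarization vector satisfies
\begin{equation}
\slashed{k}\slashed{\epsilon}^*\slashed{\epsilon}=-\slashed{k}(1+\lambda\gamma_5),\qquad
\slashed{k}\slashed{\epsilon}\slashed{\epsilon}^*=-\slashed{k}(1-\lambda\gamma_5).
\label{ident}
\end{equation}

Consider first the dipole vertex $\slashed{k}\slashed{\epsilon}\,(\mu_{ji}P_L+\mu_{ij}^*P_R)$ for $\nu_i\to\nu_j$, where $P_{L,R}=(1\mp\gamma_5)/2$. Put $\delta_{ji}=m_j^2-m_i^2$. By (\ref{ident}) the direct pole graph gives $2s|\mu_{ji}|^2a_-/(\delta_{ji}-s)$ for $\lambda=-1$ and $2s|\mu_{ij}|^2a_+/(\delta_{ji}-s)$ for $\lambda=+1$. The crossed graph follows from $k\to-k$, $\lambda\to-\lambda$. The sum is
\begin{equation}
\Delta_1=4s^2\sum_j\frac{|\mu_{ji}|^2a_--|\mu_{ij}|^2a_+}{\delta_{ji}^2-s^2}.
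\label{dipole}
\end{equation}
The term $j=i$ is the magnetic moment effect discussed in \cite{KN1}. For a Dirac neutrino $\mu_{ii}=3eG_Fm_i/(8\sqrt2\pi^2)$, while a Majorana neutrino has $\mu_{ii}=0$. In both cases the transition moments carry an extra factor of order $m_\tau^2/m_W^2$ \cite{moments}.\\

The $W$ loop contributes even for a massless neutrino. For $\nu_e$ and $s\ll m_W^2$, eqs.~(24)--(26) of the first paper in \cite{AR} give
\begin{equation}
\Delta_2=-\frac{2\sqrt2\,\alpha G_F}{3\pi}\,\frac{s^3}{m_W^4}\left(\ln\frac{m_W^2}{m_e^2}-\frac83\right).
\label{oneloop}
\end{equation}

We turn to the two-loop graph, in which the neutrino passes into a neutrino and two charged leptons, and both photons attach to the leptons. For the present the neutrinos are massless. The interaction is
\begin{equation}
L=-\frac{G_F}{\sqrt2}\,\bar\nu'\gamma^\mu(1-\gamma_5)\nu\;\,
\bar\ell_1\gamma_\mu\left[g_L(1-\gamma_5)+g_R(1+\gamma_5)\right]\ell_2 .
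\label{L}
\end{equation}
For $\ell_1=\ell_2$ one has $g_R=s_W^2\equiv\sin^2\theta_W$ and $g_L=s_W^2\pm\frac12$, with the upper sign when the neutrino has the flavour of the lepton. For $\nu_a\to\nu_b\ell_a^-\ell_b^+$ with $a\ne b$ one has $g_L=1$, $g_R=0$. We put
\[
\kappa=g_L^2+g_R^2=\tfrac12(g_V^2+g_A^2).
\]
With $s_W^2=0.231$, the $e^+e^-$ channel has $\kappa=0.588$ for $\nu_e$ and $\kappa=0.126$ for $\nu_\mu$ and $\nu_\tau$.

The result for this channel, with $\tau=s/4m_e^2$, is
\begin{equation}
\Delta_3=\frac{\alpha G_F^2\kappa}{\pi^3}\,s^2\,\big[H(\tau)-H(-\tau)\big],
\label{main}
\end{equation}
where
\begin{align}
H(\tau)={}&2P_1\arcsin^2\!\sqrt\tau+2P_2\sqrt{\frac{1-\tau}{\tau}}\arcsin\sqrt\tau
-2P_3\int_0^\tau\frac{dt}{t}\arcsin^2\!\sqrt t\nonumber\\
&-\frac{19}{36}-\frac{13}{54\tau}-\frac{5}{12\tau^2}.
\label{H}
\end{align}
The $P_i$ are polynomials in $\rho=1/\tau$,
\begin{equation}
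P_1=\frac19+\frac{5\rho^2}{16}-\frac{\rho^3}{12},\qquad
P_2=\frac{29}{108}+\frac{17\rho}{216}+\frac{\rho^2}{3},\qquad
P_3=\frac{\rho^2}{8}+\frac{\rho^3}{24},
\end{equation}
and above threshold $\tau\to\tau+i0$. The real part of $\Delta_3$ is positive for all $s>0$. The two limits are
\begin{align}
\Delta_3&=\frac{5\alpha G_F^2\kappa}{216\pi^3}\,\frac{s^3}{m_e^2}\left(1+\frac{64}{1875}\tau^2+\dots\right),&&\tau\ll1,
\label{low}\\
\Delta_3&\to\frac{\alpha G_F^2\kappa}{18\pi}\,s^2\left[1+\frac{2i}{\pi}\left(\ln\frac{s}{m_e^2}-\frac{29}{12}\right)\right],&&\tau\gg1 .
\label{high}
\end{align}
Thus far above threshold the rotation does not depend on the lepton mass.\\

To derive these formulas we use the standard dispersion relation for spin-dependent Compton scattering \cite{GDH}. Crossing gives $T_\lambda(-s)=T_{-\lambda}(s)$, so $\Delta$ is odd in $s$. Unitarity gives ${\rm Im}\,\Delta=s\,\Delta\sigma$, where $\Delta\sigma=\sigma_--\sigma_+$. The term linear in $s$ is fixed by the magnetic moment \cite{Low}, and vanishes for a massless neutrino. Hence
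\begin{equation}
\Delta(s)=\frac{2s^3}{\pi}\int\frac{ds'}{s'}\,\frac{\Delta\sigma(s')}{s'^2-s^2-i0}.
\label{disp}
\end{equation}
At order $\alpha G_F^2$ the leptonic final states are $\nu'\ell_1^-\ell_2^+$. We shall see that $\Delta\sigma$ grows as $s\ln s$ in the theory (\ref{L}), so the integral converges. The $W$ and $Z$ propagators then give only corrections in powers of $s/m_W^2$ and $m_\ell^2/m_W^2$, up to logarithms. The cross section of $\gamma\nu\to\nu e^+e^-$ has been evaluated numerically \cite{MR}, and the same reaction has been studied in a laser field \cite{Tinsley}. We need its helicity-dependent part analytically.

Let $q=p-p'$ be the momentum lost by the neutrino, and set
\[
Q^2=-q^2,\qquad W^2=(k+q)^2,\qquad X=2kq=W^2+Q^2,\qquad y=X/s .
\]
The phase space of the final neutrino is $dQ^2dW^2/(16\pi^2s)$, with $Q^2\ge0$ and $X\le s$. In the rest frame of the pair $\bf k$ and $\bf q$ are back to back. We expand the neutrino current in polarization vectors $\eta$ of helicity $h=0,\pm1$ along $\bf q$. At fixed $\lambda$, different $h$ do not interfere after integration over the azimuth of the pair. The transverse weights are
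\begin{equation}
l_-=\frac{8Q^2}{y^2},\qquad l_+=\frac{8Q^2(1-y)^2}{y^2}.
\end{equation}
Their sum is the transverse trace of the usual neutrino tensor. Their difference comes from its antisymmetric part,
\begin{equation}
l_--l_+=16\,\frac{(pq)(kq)-q^2(pk)}{kq},
\label{anti}
\end{equation}
evaluated at $2pq=q^2$. Since the neutrino current is conserved, we may take $\eta\propto k$ for $h=0$.

Let the lepton and antilepton have momenta $p_1,p_2$ and masses $M_1,M_2$. Define $z=kp_1/kq$ and $\bar z=1-z$. The squared transverse momentum of either lepton is
\begin{equation}
t=z\bar z\,(W^2-M_z^2),\qquad M_z^2=\frac{M_1^2}{z}+\frac{M_2^2}{\bar z},
\end{equation}
and the phase space of the pair is $dz/8\pi$ over the range $t\geq0$. Choose the gauge $\epsilon q=0$. By the Dirac equation the two tree graphs add up, apart from a phase, to
\begin{equation}
A=\frac{e}{z\bar zX}\,\bar u(p_1)\left[2(\epsilon p_1)\Gamma+\bar z\,\slashed{k}\slashed{\epsilon}\,\Gamma+z\,\Gamma\slashed{k}\slashed{\epsilon}\right]v(p_2),
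\label{tree}
\end{equation}
where $\Gamma=\slashed{\eta}\,[g_L(1-\gamma_5)+g_R(1+\gamma_5)]$.

For $h=0$ the last two terms vanish. Since $|\epsilon p_1|^2=t/2$, this polarization drops out of $\Delta\sigma$. For $h=-\lambda$ we have $\eta=\epsilon$, and the last two terms vanish again. For $h=\lambda$ we have $\eta=\epsilon^*$, and (\ref{ident}) applies. In both transverse cases each chiral part of the bracket is therefore $\slashed{b}(1\mp\gamma_5)$ times its coupling, with
\[
b=2(\epsilon p_1)\eta-c\,k .
\]
Here $c=0$ for $h=-\lambda$. For $h=\lambda=-1$ one has $c=-2z$ in the $g_L$ term and $c=2\bar z$ in the $g_R$ term. For $h=\lambda=+1$ these two values are exchanged.

The spin sum for one chiral part is $2\,{\rm Tr}\,[\slashed{p}_1\slashed{b}\slashed{p}_2\slashed{b}^*(1\pm\gamma_5)]$. At fixed $h$ its terms without $c$ do not depend on $\lambda$. Neither does the $g_Lg_R$ interference, which is proportional to $M_1M_2\,b_Lb_R^*=-2tM_1M_2$. Using $2kp_1=zX$ and $2kp_2=\bar zX$, the terms containing $c$ are
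\begin{equation}
8\left[\tfrac12c^2z\bar zX^2-c(\bar z-z)tX-|c|\,tX\right]=4c^2X\,(z\bar zX-2t),
\end{equation}
where the term with $|c|$ comes from the trace with $\gamma_5$. Denote by $d_h$ the value of $\sum|A|^2$ for $\lambda=h$ minus its value for $\lambda=-h$, integrated over the phase space of the pair. Then
\begin{equation}
d_h=8\alpha\int_0^1dz\,\kappa_h(z)\left[\frac{2(Q^2+M_z^2)}{X}-1\right]\theta(X-Q^2-M_z^2),
\label{d}
\end{equation}
with
\[
\kappa_-(z)=g_L^2\,\frac{z}{\bar z}+g_R^2\,\frac{\bar z}{z},\qquad \kappa_+(z)=\kappa_-(\bar z).
\]
Including the flux factor $1/2s$ and the coupling $G_F^2/2$, we obtain
\begin{equation}
\Delta\sigma=\frac{G_F^2}{8\pi^2s^2}\int dQ^2\!\int^s\! dX\,\frac{Q^2}{y^2}\left[d_--(1-y)^2d_+\right].
\label{sigma}
\end{equation}

The remaining integrals are easily done for the moments $I_n=\int ds\,s^{-n}\Delta\sigma$, with ${\rm Re}\,n>2$. The integral over $s>X$ multiplies $d_-$ by $X^{-n-1}/(n-1)$ and $d_+$ by $2X^{-n-1}/[(n-1)n(n+1)]$. Next,
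\begin{equation}
\int_{Q^2+M_z^2}^\infty\frac{dX}{X^{n+1}}\left[\frac{2(Q^2+M_z^2)}{X}-1\right]=\frac{n-1}{n(n+1)}\,\frac{1}{(Q^2+M_z^2)^n}.
\label{Xint}
\end{equation}
Finally $\int dQ^2\,Q^2(Q^2+M_z^2)^{-n}=M_z^{4-2n}/[(n-1)(n-2)]$. Thus, for arbitrary lepton masses,
\begin{equation}
I_n=\frac{\alpha G_F^2}{\pi^2}\,\frac{1}{(n-2)(n-1)n(n+1)}\int_0^1\frac{dz}{M_z^{2n-4}}\left[\kappa_--\frac{2\kappa_+}{n(n+1)}\right].
\label{moments}
\end{equation}
Below threshold (\ref{disp}) gives $\Delta=(2/\pi)(I_3s^3+I_5s^5+\dots)$. At other energies we invert (\ref{moments}) by partial fractions. With $\xi=M_z^2/s$,
\begin{align}
\Delta\sigma&=\frac{\alpha G_F^2s}{\pi^2}\int_{\xi<1}dz\,\big[\kappa_-u_-(\xi)-\kappa_+u_+(\xi)\big],
\label{general}\\
u_-&=\frac{(1-\xi)^3}{6},\qquad
u_+=\frac{1-9\xi-9\xi^2+17\xi^3}{18}-\xi^2\Big(1+\frac{\xi}{3}\Big)\ln\xi .\nonumber
\end{align}
Eqs.~(\ref{disp}) and (\ref{general}) give the amplitude in every leptonic channel.\\

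For $M_1=M_2=m_e$ we have $M_z^2=m_e^2/z\bar z$. The $z$ integral in (\ref{moments}) is then the beta function $B(n,n-2)=4^{2-n}(n-1)B(n-2,\frac32)$. Write
\[
\Delta\sigma=\frac{\alpha G_F^2\kappa}{\pi^2}\,s\,F(\rho),\qquad \rho=\frac{4m_e^2}{s}.
\]
Then (\ref{moments}) becomes
\begin{equation}
c_n\equiv\int_0^1d\rho\,\rho^{n-3}F(\rho)=\frac{(n+2)(n-1)}{(n-2)\,n^2(n+1)^2}\,B\!\left(n-2,\tfrac32\right).
\label{cn}
\end{equation}
The values $c_3=5/108$ and $c_5=16/10125$ give (\ref{low}).

The rational factor in (\ref{cn}) equals $\int_0^1d\xi\,\xi^{n-3}r(\xi)$, where
\[
r(\xi)=\tfrac19-2\xi^2+\tfrac{17}{9}\xi^3-\xi^2\left(1+\tfrac23\xi\right)\ln\xi .
\]
Hence $F(\rho)=\int_\rho^1(du/u)\sqrt{1-u}\;r(\rho/u)$. Let $\beta=\sqrt{1-\rho}$ and $\Lambda(\rho)=\ln[(1+\beta)/(1-\beta)]$. For $j=0,1,2,3$ the integrals $\int_\rho^1du\,u^{-j-1}\sqrt{1-u}$ are
\[
\Lambda-2\beta,\qquad \frac\beta\rho-\frac\Lambda2,\qquad
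\frac{\beta}{2\rho^2}-\frac{\beta}{4\rho}-\frac\Lambda8,\qquad
\frac{\beta}{3\rho^3}-\frac{\beta}{12\rho^2}-\frac{\beta}{8\rho}-\frac{\Lambda}{16}.
\]
The terms with $-\ln(\rho/u)$ follow by integrating these once more over $d\rho/\rho$. Collecting terms,
\begin{equation}
F(\rho)=P_1\Lambda-P_2\beta-P_3\int_\rho^1\frac{du}{u}\,\Lambda(u).
\label{F}
\end{equation}

The dispersion relation (\ref{disp}) now takes the form (\ref{main}), with
\begin{equation}
H(\tau)=\tau\int_0^1\frac{du\,F(u)}{1-u\tau}.
\label{Hint}
\end{equation}
To see that this equals (\ref{H}), note that $\arcsin\sqrt\tau=(\pi+i\Lambda)/2$ on the upper edge of the cut $\tau>1$. The imaginary part of (\ref{H}) is therefore $\pi F$. The last three terms of (\ref{H}) cancel the poles and the constant of the first line at $\tau=0$, and leave $H=5\tau/108+\dots$. So (\ref{H}) and (\ref{Hint}) have the same discontinuity, vanish at the origin, and grow only logarithmically. By Liouville's theorem they coincide. Taking $\tau\to\infty$ gives (\ref{high}).

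It remains to establish the sign. The moments of $-\rho F'(\rho)$ are
\[
(n-2)c_n=\left[\frac{1}{n^2(n+1)}+\frac{1}{n^2(n+1)^2}\right]\int_0^1dz\,\frac{z}{\bar z}\,(4z\bar z)^{n-2}.
\]
Each of $1/n$, $1/(n+1)$ and the $z$ integral is the Mellin transform of a positive function on $(0,1)$. Sums and products preserve this property, so $F'<0$. Since $F(1)=0$, integration by parts in (\ref{Hint}) gives
\begin{equation}
{\rm Re}\,[H(\tau)-H(-\tau)]=-\int_0^1du\,F'(u)\,\ln\left|\frac{1+u\tau}{1-u\tau}\right|>0\qquad(\tau>0).
\end{equation}
This completes the derivation of (\ref{main})--(\ref{high}).\\

Let us compare with the earlier result. In the notation of \cite{KN2} the leading term of (\ref{low}) reads
\begin{equation}
\frac{\Delta_3}{2}=\frac{20}{27}\,\frac{G_F^2e^2}{64\pi^4}\,(g_V^2+g_A^2)\,\frac{(pk)^3}{m_e^2}.
\label{compare}
\end{equation}
We confirm the enhancement by $1/m_e^2$ and the dependence on $g_V^2+g_A^2$. However, eq.~(22) of \cite{KN2} has $13/27$ in place of $20/27$. A different normalization of the neutrino current would change this number only by a power of two. The ratio to the one-loop term is given there as positive, whereas (\ref{oneloop}) and (\ref{low}) have opposite signs. Also, the couplings $g_V=\frac32-2s_W^2$, $g_A=\frac32$ used there should be $g_V=\frac12+2s_W^2$, $g_A=\frac12$ for $\nu_e$. Since the calculation in \cite{KN2} is not displayed, we cannot trace the origin of the first two differences. We have checked our result in three ways.

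First, for equal masses and with $x=Q^2/X$, eq.~(\ref{d}) gives
\[
d_-=d_+\equiv d=8\alpha\kappa\left[(2x-1)\Lambda+(3-4x)\beta\right],
\]
where $\beta$ and $\Lambda$ are taken at $\rho=4m_e^2/W^2$. The bracket is the known lowest-order polarized structure function $g_1$ of a real photon \cite{g1}. By (\ref{Xint}) at $n=1$ its first moment vanishes for every $Q^2$, as the sum rule of \cite{BBS} requires.

Second, the sign and normalization can be tested against $\nu e$ scattering. In units of $2G_F^2\hat s/\pi$, the high-energy cross sections on electrons of helicity $-$ and $+$ are $g_L^2$ and $g_R^2/3$. On positrons they are $g_R^2$ and $g_L^2/3$. The helicity density of electrons or positrons in a photon is $(\alpha/2\pi)(2x-1)\ln(s/m_e^2)$. Folding these together with $\hat s=xs$ gives $\Delta\sigma\simeq(\alpha G_F^2\kappa/9\pi^2)\,s\ln(s/m_e^2)$, in agreement with (\ref{high}).

Third, the outer loop can be integrated directly, without (\ref{disp}). By Furry's theorem and parity, the $\lambda$-odd part of the electron loop has the single tensor structure $\epsilon^{\mu\nu\alpha\beta}q_\alpha k_\beta$. Let $\Pi(Q^2,X)$ be its $h=\lambda$ component minus its $h=-\lambda$ component. Using (\ref{anti}), which also holds for an off-shell internal neutrino, the Feynman integral is
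\begin{equation}
\Delta_3=\frac{iG_F^2}{2}\int\frac{d^4q}{(2\pi)^4}\,\frac{16\,[(pq)(kq)-q^2(pk)]}{kq}\,\frac{\Pi(Q^2,X)}{q^2-2pq}.
\end{equation}
The one-loop function $\Pi$ is odd in $X$, grows at most logarithmically, and has imaginary part $d/2$. Its Taylor coefficient of $X^n$, for odd $n$, is therefore $\pi^{-1}\int dX'\,d/X'^{\,n+1}$. Expand in $p$ and $k$ and rotate to Euclidean $q$. For null $p$ and $k$ the angular average is
\[
\langle(pq)^a(kq)^b\rangle=\delta_{ab}\,\frac{(q^2\,pk/2)^a}{a+1}.
\]
The coefficient of $s^n$ in $\Delta_3$ becomes
\[
\frac{G_F^2}{4\pi^3}\,\frac{n+2}{n(n+1)}\int dQ^2\,Q^2\int\frac{dX}{X^{n+1}}\,d .
\]
For $n=1$ the inner integral vanishes. For $n\ge3$ the expression converges and equals $2I_n/\pi$. So no subtraction constant has been lost in (\ref{disp}).\\

We now restore the neutrino masses. The two-loop graph has the form $\bar u\slashed{V}P_Lu$. For a photon of definite helicity, rotational symmetry in a collinear frame requires $V=V_1k+V_2p$, so the graph equals $V_1a_-+V_2m_i^2$. Gauge invariance supplies at least two powers of $k$, and crossing makes the $\lambda$-odd part odd in $k$. At low energy this part therefore has $V_1\sim\alpha G_F^2s^2/m_e^2$ and $V_2\sim\alpha G_F^2s^3/m_e^4$. The $V_2$ term is of relative order $m_\nu^2/m_e^2$. So are the mass dependence of $V_1$ and, for Majorana neutrinos, the mass insertion in the internal line.

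In the mass basis $g_L$ is the matrix $(s_W^2-\frac12)\delta^K_{ji}+U_{ej}^*U_{ei}$, where $\delta^K$ is the Kronecker symbol and $U$ the mixing matrix. Summing over the internal neutrino replaces $\kappa$ by
\begin{equation}
\kappa_i=\tfrac14-s_W^2+2s_W^4+2s_W^2|U_{ei}|^2 .
\end{equation}

In summary, the dipole moments and the electron pair give
\begin{align}
\Delta&=\Delta_1+\frac{a_-}{s}\,\Delta_3 &&\mbox{(Dirac)},
\label{Dirac}\\
\Delta&=\Delta_1+\frac{a_--a_+}{s}\,\Delta_3 &&\mbox{(Majorana)}.
\label{Majorana}
\end{align}
For a Dirac antineutrino one exchanges $a_-\leftrightarrow a_+$ in (\ref{Dirac}) and reverses the overall sign. The Majorana pair term is the sum of the neutrino and antineutrino ones. The pair term survives for an unpolarized Dirac neutrino at rest, for which $a_-/s=\frac12$. In the Majorana case it is proportional to the spin.

The other contributions are small at low energy. For a massless $\nu_e$ the $W$ loop compares with the electron pair as
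\begin{equation}
\frac{{\rm Re}\,\Delta_3}{\Delta_2}\simeq-1.3\cdot10^5\quad(s\ll m_e^2),\qquad
\frac{{\rm Re}\,\Delta_3}{\Delta_2}\simeq-\frac{0.8\ {\rm GeV}^2}{s}\quad(s\gg m_e^2).
\end{equation}
The electron pair thus dominates the $W$ loop up to $\sqrt s\sim1$ GeV, far above its own threshold. Heavier leptons are covered by (\ref{moments}). For example, $\gamma\nu_\mu\to\nu_e\mu^-e^+$ gives
\[
I_3\simeq\frac{\alpha G_F^2}{24\pi^2m_\mu^2}\left(\ln\frac{m_\mu^2}{m_e^2}-\frac{19}{12}\right),
\]
which is $0.6\%$ of the $e^+e^-$ term for $\nu_\mu$. We have not calculated the radiative corrections of relative order $\alpha$, or the hadronic channels. The latter open at $s=m_\pi^2$. On dimensional grounds they are of relative order $\max(s,m_e^2)/m_\pi^2$ below that energy, and above it they must be added.\\

Consider an isotropic Dirac sea, with distributions $f_i$ for neutrinos of negative helicity and $\bar f_i$ for antineutrinos of positive helicity. A neutrino of velocity $v$ moving at an angle $\theta$ to the photon has
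\[
s=2\omega E(1-v\cos\theta),\qquad a_\mp=\omega E(1\pm v)(1\mp\cos\theta).
\]
We take $s\ll m_e^2$ and drop the transition moments. Averaging (\ref{Dirac}) over $\theta$ in (\ref{rot}) gives
\begin{equation}
\frac{\phi}{l}=\frac{\alpha G_F^2}{\pi^3}\sum_i\int\frac{d^3p}{(2\pi)^3}\,(f_i-\bar f_i)
\left[\frac{5\kappa_i}{432}\,\frac{\omega^2E^2}{m_e^2}\,w(v)-\frac{9}{32}\,m_i^2v\right],
\label{sea}
\end{equation}
where $w=(1+v)(1+\frac23v+\frac13v^2)$. For a Majorana sea $f_i$ and $\bar f_i$ refer to the two helicities, and $w=\frac23v(5+v^2)$. The last term in (\ref{sea}) is then absent, and the transition terms of (\ref{dipole}) take its place.

For a slow Dirac species the two terms in (\ref{sea}) cancel at
\begin{equation}
\omega^2=\frac{243}{10}\,\frac{\langle v\rangle}{\kappa_i}\,m_e^2 ,
\end{equation}
a frequency at which the rotation changes sign. As an example take $m_3=0.05$ eV, $|U_{e3}|^2=0.022$ and $\langle v\rangle=10^{-2}$, with an excess $N$ of neutrinos over antineutrinos per unit volume. Then
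\begin{equation}
\frac{\phi}{l}\simeq\frac{N}{1\ {\rm cm}^{-3}}\left[5\,\frac{\omega^2}{m_e^2}-9\right]\cdot10^{-63}\ {\rm rad/m},
\end{equation}
and the sign changes near $0.7$ MeV. The growth as $\omega^2$ continues up to the pair threshold, $\omega=2m_e^2/m_3\simeq10$ TeV. Far above it, (\ref{high}) gives the linear law $\phi/l=\alpha G_F^2\kappa_3Nm_3\omega/72\pi$ for the electron channel. These rotations are much too small to be observed, even over a Hubble length.

The same formulas apply to a laser beam meeting a neutrino beam head on, where $s=4\omega E$. For $\omega=1$ eV the pair threshold lies at $E\simeq260$ GeV. Well below this energy (\ref{low}) is sufficient, while near and above it the full function (\ref{main}) is needed.

\end{document}
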